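# Finite abstract polytopes: every symmetry type occurs, but amalgamation is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monson and Schulte proved that every finite abstract polytope has a finite regular cover. We prove that in each rank $n\ge3$ it has finite covers of every finite symmetry type. This solves the symmetry type graph problem of Cunningham and Pellicer. We also prove that in each rank $n\ge 4$ the amalgamation problem for finite regular polytopes is undecidable, even for one fixed vertex-figure. Moreover, some finite facets and vertex-figures fit together in an infinite polytope but in no finite one.

## 1. Introduction

Monson and Schulte [MS] proved that every finite polytope is covered by a finite regular polytope. We ask how much of the symmetry and of the local structure of a finite polytope can be prescribed.

### Symmetry

The group
$$W=W_n=\langle r_0,\dots,r_{n-1}\mid r_i^2,\ (r_ir_j)^2\text{ for }|i-j|\ge2\rangle$$
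acts on the flags of any $n$-polytope, with $r_i$ sending each flag to its $i$-adjacent flag. A *premaniplex* of rank $n$ is a transitive $W$-set. The flag orbits of the automorphism group $\Gamma(\mathcal P)$ form a premaniplex, called the *symmetry type graph* of $\mathcal P$.

Cunningham and Pellicer [CP, Problem 12] asked whether every finite premaniplex occurs in this way. The best previous results include the following.

- Finite chiral polytopes exist in every rank $n\ge3$ (Pellicer [P]).
- Every two-point premaniplex of rank $n\ge 3$ is the symmetry type graph of a maniplex, a structure weaker than a polytope (Pellicer, Potočnik and Toledo [PPT]). Mochán [M] obtained polytopes in some of these cases.
- Every finite premaniplex of rank 3 or 4 is the symmetry type graph of a finite maniplex (Lekše [L]). That paper leaves higher ranks and polytopality open.
- Every two-point premaniplex of rank $n\ge 3$ is the symmetry type graph of an infinite polytope (Piedade and Tranchida [PT]). That paper leaves the finite case open.

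**Theorem A.** *Let $n\ge3$, let $T$ be a finite premaniplex of rank $n$, and let $\mathcal Q$ be a finite $n$-polytope. Then $\mathcal Q$ is covered by infinitely many finite $n$-polytopes whose symmetry type graph is $T$.*

The case $|T|=1$ is the covering theorem of [MS]. The case $|T|=2$ shows that every finite polytope of rank at least 3 has finite chiral covers, and finite covers in every other two-orbit class. The bound on $n$ is sharp, since all polygons are regular.

### Local structure

Suppose some regular polytope has facets $\mathcal K$ and vertex-figures $\mathcal L$. Then there is a universal one, denoted $\{\mathcal K,\mathcal L\}$. The *amalgamation problem* asks when it exists and when it is finite. It is a main theme of the monograph [ARP] and appears as Problems 8–10 of Schulte and Weiss [SW].

Answers are known for special families, such as cross-polytopal vertex-figures [ARP, 8E] and many locally toroidal polytopes [ARP, Chapters 10–12]. For finite $\mathcal K$ and $\mathcal L$, finite examples are known to exist whenever $\Gamma(\{\mathcal K,\mathcal L\})$ is residually finite [ARP, 4C].

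**Theorem B.** *For every $n\ge4$ there is an explicit finite regular $(n-1)$-polytope $\mathcal L$, of type $\{52,3^{n-4},4\}$, with the following properties.*

**(a)** *There is a finite regular $\mathcal K$ such that $\{\mathcal K,\mathcal L\}$ exists, but no finite polytope, regular or not, has all facets $\mathcal K$ and all vertex-figures $\mathcal L$. The group of $\{\mathcal K,\mathcal L\}$ is not residually finite.*

**(b)** *Each of the following questions about a finite regular $(n-1)$-polytope $\mathcal K$ is algorithmically undecidable.*

1. *Does $\{\mathcal K,\mathcal L\}$ exist?*
2. *Is there a finite regular polytope with facets $\mathcal K$ and vertex-figures $\mathcal L$?*
3. *Given that the answer to question 2 is yes, is $\{\mathcal K,\mathcal L\}$ finite?*

To my knowledge, no part of Theorem B was known in any rank. The bound on $n$ is again sharp. For finite $p,q$, the polyhedron $\{p,q\}$ exists, has finite regular quotients of the same type, and is finite exactly when $1/p+1/q>1/2$.

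### Sources of the methods

Section 3 uses the extension-and-mix construction of [MS] and Schulte's universal extension [ARP, 4D]. Potočnik and Spiga [PS] and Lekše [L] controlled normalizers through the homology of a quotient of a tree. Lekše notes that this does not apply to $W_n$ for $n\ge5$, which is not virtually free. We first fix a suitable finite facet. This makes the group virtually free and also guarantees polytopality.

Section 4 encodes group presentations by involutions, in the spirit of [Sf], and uses relations similar to those in [RTV]. Non-residually finite polygons of finite groups were constructed in [HW]. Section 5 realizes a triangle of finite groups by a facet and a vertex-figure.

## 2. Preliminaries

Groups act on the right, and $g^h=h^{-1}gh$. Put $W_{[i,j]}=\langle r_i,\dots,r_j\rangle$, which is trivial if $i>j$.

A premaniplex is a *maniplex* if no $r_i$, and no $r_ir_j$ with $i\ne j$, has a fixed point. By the path intersection criterion [GH, §5], a maniplex is the flag set of a polytope if and only if
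$$\Phi W_{[0,j]}\cap\Phi W_{[i,n-1]}=\Phi W_{[i,j]}\qquad\text{for all }\Phi,i,j.\tag{P}$$

We identify a polytope with its flag set. Coverings are then $W$-maps, automorphisms are bijective $W$-maps, and facets are $W_{[0,n-2]}$-orbits. A quotient group of $W$ is a premaniplex under right multiplication. It is a polytope exactly when it is a *string C-group*, and these are precisely the regular polytopes [ARP, 2E].

The next lemma is the usual quotient criterion, without an assumption of regularity.

**Lemma 2.1.** *If a premaniplex covers a polytope, injectively on each $W_{[0,n-2]}$-orbit, then it is a polytope.*

*Proof.* It is a maniplex because it covers one. Condition (P) is trivial for $j=n-1$. Let $j<n-1$ and let $\Psi$ belong to the left side of (P). By (P) in the covered polytope, there is $w\in W_{[i,j]}$ such that $\Phi w$ and $\Psi$ have the same image. They lie in one $W_{[0,n-2]}$-orbit, so they are equal. ∎

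**Lemma 2.2.** *Let $\Delta=\langle\rho_0,\dots,\rho_{n-1}\rangle$ be a quotient of $W$ with $\rho_0\ne1$. Suppose $\langle\rho_1,\dots,\rho_{n-1}\rangle$ is a string C-group and $\Delta$ retracts onto it with $\rho_0\mapsto1$. Then $\Delta$ is a string C-group.*

*Proof.* The generators are distinct involutions, and (P) is trivial for $i=0$. For $i\ge1$, an element of $\langle\rho_0,\dots,\rho_j\rangle\cap\langle\rho_i,\dots,\rho_{n-1}\rangle$ is fixed by the retraction. It therefore lies in $\langle\rho_1,\dots,\rho_j\rangle$, and hence in $\langle\rho_i,\dots,\rho_j\rangle$. ∎

Both lemmas have duals, obtained by reversing the order of the generators.

## 3. Every symmetry type occurs

**Lemma 3.1.** *Let $m\ge2$. Every finite quotient of $W_m$ is covered by a finite regular $m$-polytope $\mathcal K$ that has at least three facets and whose group acts faithfully on its facets.*

*Proof.* For $m=2$, take a suitable polygon.

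Let $F$ be a finite quotient of $W_{m+1}$. By induction, choose $\mathcal K$ for the subgroup generated by the first $m$ generators of $F$. Let $\mathcal F$ be the facet set of $\mathcal K$, and put $S=C_2^{\mathcal F}\rtimes\Gamma(\mathcal K)$. Take the basis vector of the base facet as last generator. By the dual of Lemma 2.2, $S$ is a string C-group.

Let $\Delta$ be the image of $W_{m+1}$ in $S\times F$. The projection $\Delta\to S$ is injective on the facet subgroup, so $\Delta$ is a string C-group by Lemma 2.1. Its polytope has at least $2^{|\mathcal F|}$ facets.

The kernel of the action of $\Delta$ on facets projects isomorphically onto a normal subgroup of $S$ contained in $\Gamma(\mathcal K)$. Such a subgroup meets $C_2^{\mathcal F}$ trivially, so centralizes it. It therefore fixes $\mathcal F$ pointwise and is trivial. ∎

Apply Lemma 3.1 to the permutation group induced by $W_{[0,n-2]}$ on $T\sqcup\mathcal Q$. Theorem A then follows from the next result, in which the facets are also prescribed.

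**Theorem 3.2.** *Let $n\ge3$, and let $\mathcal K$ be a finite regular $(n-1)$-polytope with $f\ge3$ facets. Let $T$ and $\mathcal Q$ be finite premaniplexes of rank $n$. Suppose that for each $w\in W_{[0,n-2]}$:*

- *if the image of $w$ in $\Gamma(\mathcal K)$ is trivial, then $w$ acts trivially on $\mathcal Q$;*
- *if this image fixes every facet of $\mathcal K$, then $w$ acts trivially on $T$.*

*Then infinitely many finite $n$-polytopes have all facets isomorphic to $\mathcal K$, cover $\mathcal Q$, and have symmetry type graph $T$.*

*Proof.* Put $A=\Gamma(\mathcal K)$, let $A_0$ be the stabilizer of the base facet, and let
$$G=A*_{A_0}(A_0\times\langle s\rangle),\qquad s^2=1.$$
This is $W$ modulo the normal closure of $\ker(W_{[0,n-2]}\to A)$, with $r_{n-1}\mapsto s$. Thus $G$ acts on $T$ and on $\mathcal Q$.

Let $H$ be the stabilizer of a point of $T$. Let $L$ consist of the elements of $\ker(G\to A\times\langle s\rangle)$ that act trivially on both $T$ and $\mathcal Q$. Then $L$ is normal of finite index, and $L\le H$.

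The group $A\times\langle s\rangle$ is a string C-group. For any $N\le L$, the coset space $N\backslash G$ covers it, injectively on $A$-orbits. By Lemma 2.1, $N\backslash G$ is a polytope with facets $\mathcal K$, and it covers $\mathcal Q$. Its automorphism group is $N_G(N)/N$, so its symmetry type graph is $N_G(N)\backslash G$.

It remains to find subgroups $N\le L$ of arbitrarily large finite index with $N_G(N)=H$.

*Step 1: the kernel $G_1$ of the conjugation action on $L^{\rm ab}$ lies in $H$.*

Suppress the vertices of degree 2 in the Bass–Serre tree of $G$. The result is an $f$-regular tree. Its base vertex has stabilizer $A$, which permutes the incident edges as it permutes the facets of $\mathcal K$.

The group $L$ meets all conjugates of both factors trivially, and it preserves the bipartition of this tree. So $L$ is the fundamental group of the quotient graph $\Lambda$, which is finite, connected, loopless and $f$-regular. In particular, $L$ is free of some rank $r\ge2$, and $L^{\rm ab}=H_1(\Lambda)$ as a $G$-module.

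Let $g\in G_1$. For a vertex $v$ of $\Lambda$ fixed by $g$, let $f_v$ count the edges at $v$ fixed by $g$. Taking traces on the chain groups of $\Lambda$ gives
$$\sum_v\Big(\frac f2-1\Big)=r-1=\operatorname{tr}(g\mid C_1)-\operatorname{tr}(g\mid C_0)\le\sum_{v\text{ fixed}}\Big(\frac{f_v}2-1\Big).$$
Since $f\ge3$, the element $g$ fixes every vertex and every edge of $\Lambda$. Hence $g\in La$ for some $a\in A$ that fixes every facet of $\mathcal K$. By hypothesis, $g\in H$.

*Step 2: construction of $N$.*

Choose a prime $p>|G/G_1|$ so large that $G/G_1$ acts faithfully on $U=\operatorname{Hom}(L,\mathbb F_p)$. Fewer than $p$ proper subspaces cannot cover $U$. Hence some $\chi\in U$ has stabilizer exactly $G_1$. Since $G_1\le H$, the setwise stabilizer of the orbit $\chi^H$ is exactly $H$.

Let $q\equiv1\pmod p$ be prime, and put
$$L_1=[L,L]L^p,\qquad M=L_1/[L_1,L_1]L_1^q.$$
Identify $U$ with $\operatorname{Hom}(L/L_1,\mathbb F_q^\times)$. Under conjugation by $L/L_1$, the space $M$ splits into eigenspaces $M_\psi$, for $\psi\in U$. The group $G$ permutes these as it permutes $U$.

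Every $M_\psi$ is nonzero. Indeed, $M$ is the first homology over $\mathbb F_q$ of the Cayley graph of $L/L_1$ with respect to a free basis of $L$. So it is the kernel of a module map
$$\mathbb F_q[L/L_1]^r\longrightarrow\mathbb F_q[L/L_1],$$
which gives $\dim M_\psi\ge r-1$.

Let $N\le L_1$ be the preimage of $\bigoplus_{\psi\in\chi^H}M_\psi$. An element of $G$ normalizes $N$ exactly when it preserves $\chi^H$. Thus $N_G(N)=H$. The index of $N$ is finite, and it is divisible by $q$ because $\chi^H\ne U$. Since $q$ can be arbitrarily large, the proof is complete. ∎

Take $\mathcal Q$ to be a point, and $T$ to be two points interchanged by every $r_i$. This gives a general chiral extension theorem.

**Corollary 3.3.** *Let $\mathcal K$ be a finite orientable regular polytope with at least three facets. If no orientation-reversing automorphism fixes all its facets, then $\mathcal K$ is the facet of infinitely many finite chiral polytopes.*

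Some such hypothesis is necessary, by [C, Theorem 3.2].

## 4. Patchworks of finite groups

A *patchwork* $\mathcal E$ consists of:

- a finite nonempty set $X$, covered by finitely many subsets $X_j$ ($j\in J$);
- for each $j$, a finite group $E_j$, called a *patch*, generated by involutions indexed by $X_j$.

Let $G(\mathcal E)$ be the group generated by $X$ subject to the relations of all the patches. A *completion* is a homomorphism $G(\mathcal E)\to Q$ for which every induced map $E_j\to Q$ is injective. It is *finite* if $Q$ is finite.

We use four classical facts about finitely presented groups.

- It is undecidable whether a word is trivial (Novikov–Boone; see [LS]).
- It is undecidable whether a word is trivial in every finite quotient (Slobodskoi [Sl]).
- It is undecidable whether the group is finite (Adian–Rabin; see [LS]).
- Some nontrivial finitely presented group has no nontrivial finite quotient (Higman [H]).

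**Proposition 4.1.** *Some patchwork has a completion but no finite completion. Each of the following is undecidable: whether $\mathcal E$ has a completion; whether it has a finite completion; and whether $G(\mathcal E)$ is finite, given that $\mathcal E$ has a finite completion.*

*Proof.* Call a finite presentation $G_0=\langle Y\mid y^2\ (y\in Y),\ R\rangle$ *even* if $R$ consists of nonempty positive words of even length. To *impose* $u'=yuy$ means to add the patch on $\{y,u,u'\}$ in which $y,u$ generate a dihedral group of order 8 and $u'=yuy$.

Given an even presentation, build a patchwork $\mathcal E$ as follows.

- Take a symbol $\tau$, and symbols $y,y'$ for each $y\in Y$. Impose $y'=\tau y\tau$.
- For all $y,z\in Y$, add a Klein four-group on $\{y,z'\}$.
- For each $y_1\cdots y_m\in R$, put $u_0=u_m=\tau$, take new symbols $u_1,\dots,u_{m-1}$, and impose $u_i=y_iu_{i-1}y_i$ for $1\le i\le m$.

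Given also a nonempty word $w=y_1\cdots y_m$ with $w^2=1$ in $G_0$, enlarge $\mathcal E$ to a patchwork $\mathcal E_w$. Put $v_0=\tau$, take new symbols $v_1,\dots,v_m$, impose $v_i=y_iv_{i-1}y_i$, and add a Klein four-group on $\{\tau,v_m\}$.

*From quotients to completions.* Let $Q_0$ be a quotient of $G_0$ in which every $y$ is nontrivial. Any quotient can be enlarged to such a one by also recording the parity of word length. Map
$$y\mapsto(y,1),\qquad y'\mapsto(1,y),\qquad\tau\mapsto\text{the swap}$$
in $Q_0\wr C_2$, and send the other symbols to the prescribed conjugates of $\tau$. In each dihedral patch, one generator is an involution in the first factor and the other interchanges the factors. Hence this is a completion of $\mathcal E$. If $w\ne1$ in $Q_0$, it is also a completion of $\mathcal E_w$, because $\tau v_m=(w,w)$ is an involution.

*From completions to quotients.* In any homomorphic image of $G(\mathcal E)$ or $G(\mathcal E_w)$, the subgroup $H=\langle Y\rangle$ commutes with $H^\tau$. Each $r\in R$ satisfies $r=r^\tau$. Thus $Z=\langle R\rangle$ is central in $\langle H,\tau\rangle$, and $H/Z$ is a quotient of $G_0$. In a completion of $\mathcal E_w$ we have $\tau^w=v_m\ne\tau$, so $w\notin Z$. We have proved:

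(i) $\mathcal E_w$ has a completion if and only if $w\ne1$ in $G_0$. It has a finite completion if and only if $w$ survives in a finite quotient of $G_0$.

If $G_0$ is finite, then $H$ has centre of finite index, so $[H,H]$ is finite by Schur's theorem [R]. Also $H^{\rm ab}$ is finite, being generated by finitely many involutions. So $G(\mathcal E)=HH^\tau\langle\tau\rangle$ is finite. Conversely, $G(\mathcal E)$ maps onto $G_0\wr C_2$. Therefore:

(ii) $G(\mathcal E)$ is finite if and only if $G_0$ is finite. Moreover, $\mathcal E$ always has a finite completion, in $C_2\wr C_2$.

*Arbitrary words.* Let $P$ be any finitely presented group and let $w_0$ be a word in its generators. Replace each generator $z$ by a product $z'z''$ of two new involutory generators. Add an involutory generator $t$ and the relator $w^2$, where $w=t\,t^{w_0}$. This gives an even presentation of a group $G_0$, and a homomorphism $P\to G_0$. If $w$ survives in a quotient of $G_0$, then so does $w_0$.

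Conversely, suppose $w_0$ survives in a quotient $\bar P$ of $P$. Every permutation is a product of two permutations of order at most 2. Choose $z',z''$ in this way for the regular action on $\bar P$, and let them act on the first coordinate of $\bar P\times\{0,1\}$. Let $t$ transpose $(1,0)$ and $(1,1)$. Then $w$ is a product of two disjoint transpositions. So $G_0$ acts on this set with $w\ne1$, and the set is finite if $\bar P$ is.

By (i), the theorems of Novikov–Boone, Slobodskoi and Higman now give the first two undecidability claims and the example.

*Finiteness.* We can compute $P^{\rm ab}$, and if it is infinite then so is $P$. Otherwise, the normal closure $G_0$ of the swap in $P\wr C_2$ has finite index $|P^{\rm ab}|$. So we can compute a presentation of $G_0$, and $G_0$ is finite exactly when $P$ is. It is generated by finitely many conjugates of the swap, all mapping nontrivially to $C_2$. It therefore has an even presentation, which we can find by enumerating Tietze transformations. Now apply (ii) and the Adian–Rabin theorem. ∎

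The following finiteness lemma will be used twice. The basic example of its hypotheses is the group $G^\Omega$, where $g_{\alpha\beta}$ denotes the element with entry $g$ at $\alpha$ and $\beta$, and entry 1 elsewhere. We use this notation in all wreath products below.

**Lemma 4.2.** *Let $G$ be a finite group generated by a set $X$ of elements of order at most 2. Let $\Omega$ be a finite set with $|\Omega|\ge6$. Suppose a group $D$ is generated by the images of homomorphisms $g\mapsto g_{\alpha\beta}=g_{\beta\alpha}$ from $G$, one for each 2-subset of $\Omega$. Suppose that*
$$x_{\alpha\beta}x_{\beta\gamma}=x_{\alpha\gamma},\qquad[x_{\alpha\beta},y_{\gamma\delta}]=1\tag{D}$$
*for all $x,y\in X$ and distinct $\alpha,\beta,\gamma,\delta$. Then $D$ is finite.*

*Proof.* Fix $y,\alpha,\beta$. For words $g,h$ in $X$, put
$$e(g,h)=(y_{\alpha\beta})^{g_{\alpha\gamma}h_{\beta\delta}},$$
where $\alpha,\beta,\gamma,\delta$ are distinct. We show by induction on total length that this is independent of $\gamma,\delta$.

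Suppose it is so for $(g,h)$. Then $e(g,h)$ commutes with every $x_{\mu\nu}$ with $\mu,\nu\notin\{\alpha,\beta\}$, since $\gamma,\delta$ may be chosen away from $\mu,\nu$. Now $e(gx,h)=e(g,h)^{x_{\alpha\gamma}}$ does not depend on $\delta$. It does not depend on $\gamma$ either, because $x_{\alpha\gamma'}=x_{\gamma'\gamma}x_{\alpha\gamma}$. The same argument applies to $e(g,hx)$.

There are at most $|G|^2$ elements $e(g,h)$. We have just seen that conjugation by any $x_{\mu\nu}$ with $\{\mu,\nu\}\ne\{\alpha,\beta\}$ permutes them. By (D), these $x_{\mu\nu}$ generate $D$. So every $y_{\alpha\beta}$ has finitely many conjugates.

By Dietzmann's lemma [R], a finite conjugation-invariant set of torsion elements generates a finite group. Hence $D$ is finite. ∎

A *triangle* is a patchwork with $X=Y_1\sqcup Y_2\sqcup Y_3$ and one patch on each union of two classes, such that each class $Y_i$ satisfies the same relations in both patches containing it.

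**Proposition 4.3.** *From a patchwork $\mathcal E$ one can compute a triangle $\mathcal T$ with classes of sizes $1,4,1$, such that each of the following holds for $\mathcal T$ exactly when it holds for $\mathcal E$: there is a completion; there is a finite completion; the group $G(\cdot)$ is finite.*

*Proof.* We use two elementary facts.

First, if $k\ge5$ and $k\equiv1\pmod4$, then $\mathrm{Alt}(k)$ is generated by four involutions. Take two reflections of the $k$-gon with product $(1\,2\cdots k)$, together with $(1\,2)(4\,5)$ and $(2\,3)(4\,5)$.

Second, the alternating groups on two intersecting sets, each of size at least 3, generate the alternating group on their union.

*Construction.* Repeating a patch if necessary, assume $|J|\ge2$. For each $(j,l)\in J^2$, take a set $\Omega_{jl}$ with two points labelled $x$ for each $x\in X_j\cap X_l$, and three *blank* points labelled 1. Put
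$$\Omega_j=\bigsqcup_l\Omega_{jl},\qquad\Omega=\bigsqcup_j\Omega_j.$$
Add blank points to the sets $\Omega_{jj}$ so that the numbers $|\Omega_j|$ are distinct and congruent to 1 modulo 4.

Let $s$ be a label-preserving involution of $\Omega$ that fixes every $\Omega_{jj}$ pointwise and interchanges $\Omega_{jl}$ with $\Omega_{lj}$. Let $a\in\prod_jE_j^{\Omega_j}$ be the involution given by the labels. Put $C=\prod_j\mathrm{Alt}(\Omega_j)$. Its factors are nonisomorphic simple groups, so it too is generated by four involutions $c_1,\dots,c_4$.

The classes of $\mathcal T$ are $\{a\}$, $\{c_1,\dots,c_4\}$ and $\{s\}$. Its patches are
$$\langle a,C\rangle\le\prod_jE_j\wr\mathrm{Alt}(\Omega_j),\qquad S=\langle C,s\rangle\le\mathrm{Sym}(\Omega),\qquad\langle a\rangle\times\langle s\rangle.$$
Since $\Omega_j\cap\Omega_ls=\Omega_{jl}$ is nonempty for all $j,l$, we have $S=\mathrm{Alt}(\Omega)\langle s\rangle$.

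Any homomorphism $G(\mathcal E)\to Q$ induces a homomorphism $G(\mathcal T)\to Q\wr\mathrm{Sym}(\Omega)$. If the first is a completion, so is the second.

*Recovering $\mathcal E$.* Let $x\in X_j\cap X_l$. Choose a point $\alpha\in\Omega_{jl}$ labelled $x$ and two blank points $\beta,\beta'\in\Omega_{jl}$. Put $u=(\alpha\,\beta\,\beta')\in C$. In the first patch, $aa^u=x_{\alpha\beta}$.

Taking $l=j$ and conjugating by $C$, we see that the first patch contains $x_{\mu\nu}$ for all distinct $\mu,\nu\in\Omega_j$. Write $x^{(j)}_{\mu\nu}$ for its image in $G(\mathcal T)$.

For general $l$, the 3-cycle $u^s$ lies in $\mathrm{Alt}(\Omega_l)$. Since $s$ commutes with $a$, the chosen points $\alpha,\beta$ satisfy
$$(x^{(j)}_{\alpha\beta})^s=a\,a^{u^s}=x^{(l)}_{\alpha s,\beta s}\qquad\text{in }G(\mathcal T).\tag{1}$$

Take $l=j$ in (1). Then $e=x^{(j)}_{\alpha\beta}$ commutes with $s$. It also commutes with every $\mathrm{Alt}(\Omega_i\setminus\{\alpha,\beta\})$. These groups and their $s$-conjugates generate $\mathrm{Alt}(\Omega\setminus\{\alpha,\beta\})$, because each $\Omega_{il}$ has at least three points. So the whole stabilizer of $(\alpha,\beta)$ in $S$ centralizes $e$.

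We may therefore define $x^{(j)}_{\alpha g,\beta g}=e^g$ for $g\in S$. This extends the previous definition to all pairs in $\Omega$, and it is $S$-equivariant. By (1), the families $x^{(j)}$ and $x^{(l)}$ agree at one pair, hence at every pair. We drop the superscript.

The relations (D), the relation $x_{\alpha\beta}=x_{\beta\alpha}$, and the relations of each $E_j$ all hold in the first patch for suitable indices. Since $S$ is 4-transitive, they hold in $G(\mathcal T)$ for all indices.

In particular, $x\mapsto x_{\alpha\beta}$ defines a homomorphism $G(\mathcal E)\to G(\mathcal T)$. On $E_j$ it is conjugate to the map given by the diagonal embedding of $E_j$ in the first patch. So any completion of $\mathcal T$ gives a completion of $\mathcal E$ in the same group.

This homomorphism is injective, as one sees by composing it with the map to $G(\mathcal E)\wr\mathrm{Sym}(\Omega)$. Thus $G(\mathcal E)$ is finite if $G(\mathcal T)$ is.

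Conversely, let $G(\mathcal E)$ be finite. By Lemma 4.2, the elements $x_{\alpha\beta}$ generate a finite group $D$. It is normalized by $S$, and it contains $a$ because the labels in each $\Omega_j$ come in pairs. Hence $G(\mathcal T)=DS$ is finite. ∎

## 5. From triangles to polytopes

Fix $n\ge4$, and put $d=n-2$ and $\mathbb F=\mathbb Z/13$.

### 5.1 The vertex-figure

Let $V=\mathbb F^d\times\Lambda^2\mathbb F^d$ be the group with multiplication
$$(p,z)(p',z')=(p+p',\,z+z'+p\wedge p').$$
Write $o$ for its identity, $Z$ for its central subgroup $\Lambda^2\mathbb F^d$, and $t_i=(e_i,0)$. The group $O$ of signed coordinate permutations acts on $V$ by automorphisms. Let $\varepsilon_i\in O$ negate the $i$th coordinate.

The group $B=O\ltimes V$ acts on $V$, with $ht$ sending $v$ to $v^ht$. It is generated by the involutions
$$\rho_1=\varepsilon_1t_1,\qquad\rho_i=(i-1\ \ i)\quad(2\le i\le d),\qquad\rho_{n-1}=\varepsilon_d.$$
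Nonconsecutive generators commute, and the stabilizer of $o$ is $O=\langle\rho_2,\dots,\rho_{n-1}\rangle$.

The quotient $B/Z=O\ltimes\mathbb F^d$ is the group of the cubic toroid $\{4,3^{d-2},4\}_{(13,0,\dots,0)}$, with its standard generators [ARP, 1D and 6D]. The quotient map is injective on $O$. By the dual of Lemma 2.1, $B$ is a string C-group. Let $\mathcal L$ be its polytope. For $n=4$, it is a regular map with group of order $8\cdot13^3$.

We call elements of $V$ *vertices* and elements of $\mathbb F^d$ *points*. The vertex $(p,z)$ lies *over* $p$. A *cube* is a translate of $f_0=\{0,1\}^d$, and a *wall* is a $(d-1)$-dimensional face of a cube. Both are regarded as sets of points.

Direct calculation gives
$$(\rho_1\rho_2)^4=t_1^{-1}t_2^{-1}t_1t_2=(0,\,2e_1\wedge e_2).$$
So $\rho_1\rho_2$ has order 52. Conjugating by coordinate permutations shows that the facet group $C=\langle\rho_1,\dots,\rho_{n-2}\rangle$ contains $Z$. Hence $C$ is the full stabilizer of $f_0$, and it is transitive on the vertices over $f_0$.

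### 5.2 A lemma on subdirect products

Fix a large integer $k\equiv1\pmod4$; any such $k>4|V|+8$ will do. For a finite group $E$ with a given, possibly empty, generating set $X$ of involutions, put
$$E^*=\langle\mathrm{Alt}(k),\ x_{12}\ (x\in X)\rangle\le E\wr\mathrm{Alt}(k).$$
Then $E^*=D\rtimes\mathrm{Alt}(k)$, where $D$ is generated by all the $x_{\alpha\beta}$. The following is a variant of P. Hall's lemma on products of simple groups.

**Lemma 5.1.** *Let $H\le E_1^*\times\dots\times E_m^*$ project onto each factor. If the $m$ induced maps $H\to\mathrm{Alt}(k)$ have distinct kernels, then $H$ is the whole product.*

*Proof.* Let $M$ be a normal subgroup of $E^*$ that is not contained in $D$. Then $M$ maps onto $\mathrm{Alt}(k)$. Given $x_{\alpha\beta}$ and $y_{\gamma\delta}$, some $M$-conjugate of the first has support disjoint from the second. So $E^*/M=DM/M$ is abelian, and hence $M\ge\mathrm{Alt}(k)$. Now $x_{12}$, $x_{23}$ and $x_{13}=x_{12}x_{23}$ are congruent modulo $M$, so they lie in $M$. Thus $M=E^*$.

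It follows that $E^*$ is perfect and that $D$ is its only maximal normal subgroup.

Let $K_i=\ker(H\to E_i^*)$. For $i\ne j$ we have $K_iK_j=H$. Otherwise, a maximal normal subgroup containing $K_iK_j$ would be the kernel of both maps to $\mathrm{Alt}(k)$.

Thus each $K_j$ with $j\ne i$ projects onto $E_i^*$. Since $E_i^*$ is perfect, so does an iterated commutator of all these $K_j$. That commutator is trivial in every other coordinate, so $H$ contains the $i$th factor. ∎

### 5.3 The facet

Let $\mathcal T$ be a triangle on $X=Y_1\sqcup Y_2\sqcup Y_3$, with classes of sizes $1,4,1$. Consider the following arcs in $\mathbb F$:
$$I_1=\{0,\dots,4\},\qquad I_2=\{4,\dots,8\},\qquad I_3=\{8,\dots,12,0\}.$$
For a point $p$, let $X_p$ be the union of the classes $Y_i$ for which the first coordinate $p_1$ is not in $I_i$. For a set $\Sigma$ of points, put $X_\Sigma=\bigcup_{p\in\Sigma}X_p$. We need three facts.

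**(F1)** For each cube $f$, the set $X_f$ is a union of at most two classes, and every union of two classes occurs. Indeed, any two consecutive residues lie in a common arc, and the values $p_1=1,5,9$ give the three unions.

**(F2)** Given $x\in X$, any two cubes $f$ with $x\in X_f$ are joined by a chain of cubes in which consecutive members share a wall $\Sigma$ with $x\in X_\Sigma$. This holds because $\mathbb F\setminus I_i$ is an arc.

**(F3)** Given $x,y\in X$ and $b,b'\in B$, some point $p$ has $x\in X_{pb}$ and $y\in X_{pb'}$. Indeed, each condition holds for at least $7/13$ of all points.

For $\Sigma$ contained in a cube, let $E_\Sigma$ be the subgroup generated by $X_\Sigma$ in a patch containing $X_\Sigma$. This is well defined by (F1) and the definition of a triangle. If $\Sigma\subseteq\Sigma'$, then $E_\Sigma^*\le E_{\Sigma'}^*$.

There are $|Z|\ge13$ vertices over each point $p$. Label each such vertex $v$ by an involution $\lambda(v)\in E_p^*$, as follows.

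- For each $x\in X_p$, one vertex receives $x_{12}$. This uses at most five vertices.
- Four vertices receive four fixed involutions that generate $\mathrm{Alt}(k)$.
- The remaining vertices are called *names*. Each receives an involution in $\mathrm{Alt}(k)$ whose cycle type is used at no other vertex of $V$.

The labels over $\Sigma$ generate $E_\Sigma^*$. Define
$$A_\Sigma=\prod_{b\in B}E_{\Sigma b}^*,\qquad a_v=(\lambda(vb))_{b\in B}\in A_\Sigma\quad\text{for }v\text{ over }\Sigma.$$
For $g\in B$, the rule $\varphi^g(b)=\varphi(gb)$ defines an isomorphism $A_\Sigma\to A_{\Sigma g}$, and $a_v^g=a_{vg}$.

**Lemma 5.2.** *If $\Sigma$ is a wall or a cube, then the elements $a_v$ with $v$ over $\Sigma$ generate $A_\Sigma$.*

*Proof.* The subgroup they generate projects onto each factor. Suppose its maps to $\mathrm{Alt}(k)$ at coordinates $b$ and $b'$ have the same kernel. Then they differ by an automorphism of $\mathrm{Alt}(k)$, which preserves cycle types. So $g=b^{-1}b'$ fixes every name over $\Sigma b$.

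In particular, $g$ fixes a wall pointwise. Its component in $O$ is therefore 1 or some $\varepsilon_i$. On the fibre over a point of that wall, $g$ acts as an affine map of $\Lambda^2\mathbb F^d$, with linear part induced by this component. It fixes at least $|Z|-9>|Z|/13$ elements of the fibre, so it fixes the whole fibre.

Since $d\ge2$, each $\varepsilon_i$ acts nontrivially on $\Lambda^2\mathbb F^d$. Hence $g\in V$. As $g$ fixes a vertex, $g=1$. Thus $b=b'$, and Lemma 5.1 applies. ∎

Put
$$A=A_{f_0}\rtimes C,\qquad\rho_0=a_o.$$
By Lemma 5.2 and the transitivity of $C$, we have $A=\langle\rho_0,\dots,\rho_{n-2}\rangle$. The involution $\rho_0$ commutes with $\rho_2,\dots,\rho_{n-2}$, since these fix $o$. By Lemma 2.2, $A$ is a string C-group.

Let $\mathcal K$ be its polytope. It is finite and computable from $\mathcal T$, and its vertex-figures are the facets of $\mathcal L$.

### 5.4 The amalgam

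Let $\Gamma$ be the quotient of $A*_CB$ by the relation $[\rho_0,\rho_{n-1}]=1$. If $\{\mathcal K,\mathcal L\}$ exists, then its group is $\Gamma$ [ARP, 4A].

**Proposition 5.3.**

1. *If $\mathcal T$ has a completion, then some regular polytope has facets $\mathcal K$ and vertex-figures $\mathcal L$. If the completion is finite, the polytope can be chosen finite.*
2. *If a homomorphism $\Gamma\to Q$ induces an injective map $A\to Q$, then $\mathcal T$ has a completion in $Q$.*
3. *$\Gamma$ is finite if and only if $G(\mathcal T)$ is finite.*

*Proof.* Write $G=G(\mathcal T)$. Any homomorphism $G\to Q$ induces a homomorphism
$$\Gamma\longrightarrow(Q\wr\mathrm{Alt}(k))^B\rtimes B.\tag{2}$$
It is the identity on $B$ and is defined coordinatewise on $A_{f_0}$. The image of $a_o$ commutes with $\rho_{n-1}$, because $\rho_{n-1}$ fixes $o$.

If $G\to Q$ is a completion, then both $A$ and $B$ embed under (2). The image is then a string C-group by Lemma 2.2, and it is finite if $Q$ is. This proves assertion 1.

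We next construct copies of $G$ in $\Gamma$. In $\Gamma$, the element $\rho_0$ commutes with the stabilizer $O$ of $o$. So the rule $\hat a_{ob}=\rho_0^{\,b}$ defines an element $\hat a_v\in\Gamma$ for every vertex $v$. Conjugating the natural map $A_{f_0}\to\Gamma$ gives, for every cube $f$, a homomorphism
$$\theta_f:A_f\to\Gamma,\qquad a_v\mapsto\hat a_v.$$
If two cubes share a wall $\Sigma$, then by Lemma 5.2 their homomorphisms agree on all of $A_\Sigma$.

For $b\in B$ and $e\in E_{fb}^*$, consider the element of $A_f$ with entry $e$ at $b$ and entry 1 elsewhere. Write $e^{[b]}$ for its image under $\theta_f$. Agreement across walls has two consequences.

- For $e\in\mathrm{Alt}(k)$, the element $e^{[b]}$ is independent of $f$.
- By (F2), the element $x_{\alpha\beta}^{[b]}$ is the same for all $f$ with $x\in X_{fb}$.

By (F1), every patch of $\mathcal T$ equals $E_{fb}$ for some cube $f$. Hence $x\mapsto x_{\alpha\beta}^{[b]}$ extends to a homomorphism $G\to\Gamma$. On each patch it is an embedding into some $A_f$, followed by $\theta_f$. Under the hypothesis of assertion 2, every composite $A_f\to\Gamma\to Q$ is injective. So $G\to\Gamma\to Q$ is a completion, which proves assertion 2.

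Composing $G\to\Gamma$ with (2) for $Q=G$ sends $g$ to $g_{\alpha\beta}$ in coordinate $b$. So $G$ embeds in $\Gamma$, and $G$ is finite if $\Gamma$ is.

Conversely, let $G$ be finite. For fixed $b$, the elements $x_{\alpha\beta}^{[b]}$ satisfy (D), because any two elements of $X$ lie in a common patch. By Lemma 4.2 they generate a finite group. This group is normalized by $\mathrm{Alt}(k)^{[b]}$, so together they generate a finite group $\Gamma_b$.

Let $b\ne b'$. By (F3), a generator of $\Gamma_b$ and a generator of $\Gamma_{b'}$ always come from different coordinates of a single $A_f$. So $\Gamma_b$ and $\Gamma_{b'}$ commute, and the product of all the $\Gamma_b$ is a finite group.

This product contains every $\theta_f(A_f)$, and hence every $\hat a_v$. The $\hat a_v$ generate a normal subgroup of $\Gamma$ of index at most $|B|$. Therefore $\Gamma$ is finite. ∎

### 5.5 Proof of Theorem B

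Given a patchwork $\mathcal E$, compute $\mathcal T$ by Proposition 4.3 and then $\mathcal K$ by §5.3.

Suppose a polytope $\mathcal P$, regular or not, has all facets $\mathcal K$ and all vertex-figures $\mathcal L$. Each $W_{[0,n-2]}$-orbit of flags is a regular $A$-set, and each $W_{[1,n-1]}$-orbit is a regular $B$-set. So $\Gamma$ acts on the flags of $\mathcal P$, with $A$ acting faithfully. By Proposition 5.3(2), $\mathcal T$ has a completion, which is finite if $\mathcal P$ is.

Together with Propositions 4.3 and 5.3, this gives three equivalences.

- $\{\mathcal K,\mathcal L\}$ exists if and only if $\mathcal E$ has a completion.
- A finite polytope with facets $\mathcal K$ and vertex-figures $\mathcal L$ exists if and only if $\mathcal E$ has a finite completion. In that case it can be chosen regular.
- When $\{\mathcal K,\mathcal L\}$ exists, it is finite if and only if $G(\mathcal E)$ is finite.

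Proposition 4.1 now gives part (b) and the example in part (a). In that example, the finite group $A$ embeds in $\Gamma$. By Proposition 5.3(2), it embeds in no finite quotient of $\Gamma$ under the quotient map. So $\Gamma$ is not residually finite. ∎
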